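# Optimal equal-weight integration from (1+ε)n random samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bansal and Jiang select $n$ i.i.d. points of $[0,1)^d$ that integrate every $f$ with error $\widetilde O_d(\sigma_{\rm SO}(f)/n)$. We improve this in two ways. First, we give an online, near-linear-time rule that uses $(1+\varepsilon)n$ samples and has error $O_{d,\varepsilon}((\log n)^{(d-1)/2}\sigma_{\rm SO}(f)/n)$, and we prove that this order is optimal for $O(n)$ samples. The best previous exponent was $d/2$. Second, we prove that $(1+\varepsilon)n$ random points contain an exact $(t,m,d)$-net of size $n=2^m$ with $t=O(d\log\log n)$. This gives an offline rule with error $\widetilde O(n^{-s-1/2})$ for any fixed mixed smoothness $s$. The Bansal–Jiang bound is the case $s=1/2$.

## 1. Introduction

Let $x_1,\dots,x_N$ be independent uniform points of $[0,1)^d$. A *rule* selects a set $A$ of $n$ of them, possibly at random, without knowing the integrand. It is *online* if, knowing $n$ and $N$, it keeps or discards each point on arrival. Put

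$$\operatorname{err}(A,f)=\frac1n\sum_{x\in A}f(x)-\int f,\qquad r(k)=\prod_{a=1}^d\max(1,|k_a|),\qquad \sigma_s(f)^2=\sum_{k\in\mathbb Z^d\setminus\{0\}}r(k)^{2s}|\hat f(k)|^2 .$$

Then $\sigma_0=\sigma$ is the standard deviation and $\sigma_{1/2}=\sigma_{\rm SO}$ is the smoothed-out variation of [BJ]. For periodic $f$, $\sigma_1$ is equivalent to the Hardy–Krause variation $\sigma_{\rm HK}$. Logarithms are natural.

### Previous results

The known bounds have the form $\mathbb E\operatorname{err}(A,f)^2\lesssim(\log n)^{\kappa}\sigma_{\rm SO}(f)^2/n^2$.

| Source | Samples | Time | $\kappa$ |
|---|---|---|---|
| Bansal–Jiang [BJ] | $n^2$ | $\widetilde O(n^2)$ for $n$ sets | $d+1$ |
| Chen–Jha–Jiang [CJJ], using [AA] | $n^2$ | $\widetilde O(n^2)$ for $n$ sets | $d$ |
| Ezeunala–Jha–Jiang [EJJ] | $(1+\varepsilon)n$ | $\widetilde O(n)$ | $d$ |
| **Theorems 1 and 2** | $(1+\varepsilon)n$ | $\widetilde O(n)$ | $d-1$, **optimal** |

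The rule of [EJJ] builds on Haar thinning [DFGR] and solved the open problem of [BJ]. That paper proves $\kappa=2d$ in detail and notes that its linear-feedback variant gives $\kappa=d$. None of these earlier bounds gives a rate better than $1/n$, however smooth $f$ is.

Faster rates are known in more permissive models. The rate $n^{-s-1/2}$ is attainable with freely chosen nodes [D, U], and up to logarithms with i.i.d. nodes and unequal weights [K, KNS].

### New results

Throughout, $0<\varepsilon\le1$.

**Theorem 1.** For $n\ge2$ and $N=\lceil(1+\varepsilon)n\rceil$ there is an online rule, using $O_d(n\log^{d+2}n)$ arithmetic operations, such that every $f\in L^2$ satisfies $\mathbb E\operatorname{err}(A,f)=0$ and

$$\mathbb E\operatorname{err}(A,f)^2\le\inf_{f=g+h}\left(C\,\frac{\sigma(g)^2}{n}+C_d\,\frac{(\log n)^{d-1}}{\varepsilon^2}\,\frac{\sigma_{\rm SO}(h)^2}{n^2}\right).$$

The constant $C$ is absolute.

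So the Monte Carlo term loses no logarithm, and for $d=1$ neither term does.

**Theorem 2.** Fix $d$, $s>0$ and $K\ge1$. For large $n$ and every rule with $N\le Kn$, online or not, there is a nonconstant trigonometric polynomial $f$ with

$$\mathbb E\operatorname{err}(A,f)^2\ge c_{d,s,K}\,\frac{(\log n)^{2s(d-1)}}{n^{2s+1}}\,\sigma_s(f)^2 .$$

At $s=1/2$ this matches Theorem 1. For larger $s$ we match it up to logarithms, using the following structural result.

**Theorem 3.** Fix $d$ and $\varepsilon$. Suppose that $2^\ell$ divides $n$ and $2^\ell\le n/(\log n)^{11d+15}$. With probability $1-n^{-\omega(1)}$, among $N=\lceil(1+\varepsilon)n\rceil$ samples there are $n$ that put exactly $n2^{-\ell}$ points in every dyadic box of volume $2^{-\ell}$.

For $n=2^m$ this gives a base-2 $(t,m,d)$-net with $t=O(d\log m)$. In contrast, Suzuki and Goda [SG] show that $t=0$ requires $\Omega(n^{(d+1)/2})$ samples.

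**Theorem 4.** Fix $d$, $\varepsilon$ and an integer $\alpha\ge1$. For every large power of two $n$ there is an unbiased offline rule with $N=\lceil(1+\varepsilon)n\rceil$ such that every $f\in L^2$ satisfies

$$\mathbb E\operatorname{err}(A,f)^2\le\frac{(\log n)^{C_{d,\alpha}}}{n}\sum_{k\ne0}\min\Big(1,\frac{r(k)}n\Big)^{2\alpha}|\hat f(k)|^2 .$$

Hence its error is $\widetilde O(\sigma_s(f)\,n^{-s-1/2})$ simultaneously for all $0\le s\le\alpha$.

The strongest bound in [BJ] has exponent $1$ in place of $2\alpha$. Already $\alpha=1$ retains $\widetilde O(\sigma_{\rm SO}/n)$ and improves $\widetilde O(\sigma_{\rm HK}/n)$ to $\widetilde O(\sigma_{\rm HK}/n^{3/2})$.

**Limitations.** The rule of Theorem 4 uses exhaustive search, and we do not know a polynomial-time version. The rule of Theorem 1, unlike that of [EJJ], may discard consecutive samples. We do not claim that the dependence on $\varepsilon$ is optimal.

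## 2. Preliminaries

Write $\lambda$ for Lebesgue measure and $\|\cdot\|$ for the $L^2(\lambda)$ norm. For a signed measure $\mu$, write $\mu(g)=\int g\,d\mu$, and let $\|\mu\|_{\rm TV}$ be its total variation.

### Haar spaces

In one dimension, the Haar function of level $0$ is the constant $1$. Those of level $j\ge1$ are $h_I=1_{I^+}-1_{I^-}$, where $I^-$ and $I^+$ are the left and right halves of a dyadic interval $I$ of length $2^{1-j}$.

For $j\in\mathbb N_0^d$, let $W_j$ be the span of the tensor products with levels $j_1,\dots,j_d$, and let $\Delta_j$ be the orthogonal projection onto $W_j$. Put $|j|=\sum_a j_a$ and

$$H_\ell=\bigoplus_{|j|\le\ell}W_j,\qquad M_\ell=\dim H_\ell,\qquad 2^\ell\le M_\ell\le C_d2^\ell(\ell+1)^{d-1}.$$

The space $H_\ell$ is spanned by the indicators of the dyadic boxes of volume $2^{-\ell}$.

Each $W_j$ also has an orthonormal basis of $\pm1$-valued Walsh functions $w$. Set $P_\ell\mu=\sum_{w\in H_\ell}\mu(w)w$ and $K_y=P_\ell\delta_y$. Then, for $h\in H_\ell$,

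$$(P_\ell\mu)(y)=\mu(K_y),\quad \|K_y\|^2=M_\ell,\quad \|P_\ell\mu\|\le\sqrt{M_\ell}\,\|\mu\|_{\rm TV},\quad \|h\|_\infty\le\sqrt{M_\ell}\,\|h\|. \tag{1}$$

### Standard inequalities

We use Bernstein's inequality, symmetrization, the contraction principle and tensorization of entropy [BLM]. We also use the following three facts.

- **Efron–Stein** [BLM]. If $F$ is a function of independent variables and $F_i$ does not depend on the $i$th variable, then $\operatorname{Var}F\le\sum_i\mathbb E(F-F_i)^2$.

- **Matrix Chernoff** [T]. If $\nu$ is the empirical probability measure of $m$ independent uniform points, then with probability at least $1-2M_\ell e^{-m/(8M_\ell)}$,
$$\tfrac12\|h\|^2\le\nu(h^2)\le2\|h\|^2\quad\text{for all }h\in H_\ell. \tag{2}$$

- **Entropy and variance.** Write $\operatorname{Ent}f=\mathbb Ef\log f-\mathbb Ef\log\mathbb Ef$. For a positive law $p$ on a finite set and $g\ge0$,
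$$\operatorname{Var}_pg\le\operatorname{Ent}_p(g^2)\le\big(2+\log(1/\min p)\big)\operatorname{Var}_pg. \tag{3}$$
The upper bound follows from [DS, Theorem A.1]. For the lower bound, normalize $\mathbb Eg^2=1$. Jensen's inequality then gives $\operatorname{Ent}(g^2)\ge-\log((\mathbb Eg)^2)\ge1-(\mathbb Eg)^2$.

### Two lemmas

The first is a one-sided, unshifted form of an equivalence in [CJJ].

**Lemma 5.** $\sum_{j\ne0}2^{|j|}\|\Delta_jf\|^2\le C_d\,\sigma_{\rm SO}(f)^2$.

*Proof.* For $d=1$ the left side equals $\frac12\sum_I|f_{I^+}-f_{I^-}|^2$, where $f_J$ is the mean of $f$ on $J$. The squares $I^-\times I^+$ are disjoint. By Jensen and Parseval, the sum is at most

$$2\iint_{x<y}\frac{|f(y)-f(x)|^2}{(y-x)^2}\,dx\,dy\le8\sum_k|\hat f(k)|^2\int_0^1\frac{\sin^2\pi kt}{t^2}\,dt\le4\pi^2\sum_k|k|\,|\hat f(k)|^2 .$$

So the identity is bounded from the Hilbert space with Fourier weights $\max(1,|k|)$ to the one with Haar weights $2^j$. Apply its $d$th tensor power to $f-\int f$. ∎

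Owen's random *scrambling* $\Pi$ flips each binary digit of each coordinate according to an independent fair bit, indexed by the coordinate and the preceding digits. It preserves $\lambda$. For an $n$-point set $A$ define

$$\Gamma_j(A)=\frac1{\dim W_j}\sum_\varphi\Big(\sum_{x\in A}\varphi(x)\Big)^2,$$

where $\varphi$ runs over any orthonormal basis of $W_j$.

**Lemma 6** (Owen [O]). For $f\in L^2$, we have $\mathbb E\operatorname{err}(\Pi A,f)=0$ and

$$\mathbb E\operatorname{err}(\Pi A,f)^2=n^{-2}\sum_{j\ne0}\Gamma_j(A)\|\Delta_jf\|^2 .$$

*Proof.* Each $\Pi x$ is uniform. This gives unbiasedness and reduces the formula to finite Haar sums. For two distinct Haar functions, swapping the halves of a suitable dyadic interval in one coordinate negates one function and fixes the other. The swap preserves the law of $\Pi$, so cross terms vanish. Finally, for a Haar function $\varphi\in W_j$, the function $\varphi\circ\Pi$ is, up to sign, a uniformly random Haar function in $W_j$. ∎

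To *scramble a rule*, run it on the points $\Pi^{-1}x_i$ and keep the corresponding $x_i$. The points $\Pi^{-1}x_i$ are i.i.d. uniform and independent of $\Pi$. It therefore suffices to bound $\mathbb E\Gamma_j$ for the unscrambled rule.

## 3. Proof of Theorem 1

We construct a rule satisfying

$$\mathbb E\,\Gamma_j(A)\le C\min(n,\ M_{|j|}/\varepsilon^2)\qquad(j\ne0). \tag{4}$$

The right side is at most $Cn$, and also at most $C_d\varepsilon^{-2}2^{|j|}(\log n)^{d-1}$. After scrambling, Lemmas 5 and 6, applied to $g$ and $h$ separately, give the error bound of Theorem 1.

The samples are processed in batches of halving size. Each batch is biased to cancel low-frequency errors of earlier batches. This combines multilevel residual correction, as in [K], with linear feedback, as in [EJJ].

The bias must be at most $\varepsilon$ everywhere, and ensuring this by a union bound would cost a factor $\log n$. Instead we clip the bias and show that the clipped-off part has small variance in every direction.

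### 3.1 The rule

Let $p=n/N\in[\frac12,\frac1{1+\varepsilon}]$. For $0\le t\le\log_2N$ put $n_t=N2^{-t}$. Batch $t$ consists of the next

$$m_t=\lfloor n_t\rfloor-\lfloor n_t/2\rfloor\in[n_t/3,\,n_t]$$

samples. Let $R=2^\rho$ be the least power of two with $32RN^{d+5}e^{-R/8}\le1$. Thus $R=O(d\log N)$.

**Selection.** Batch $t$ uses a function $u_t$ with $|u_t|\le\varepsilon$, defined below from the earlier batches. For each sample $x_i$ of the batch, set $y_{i,1}=x_i$ and draw independent uniform auxiliary points $y_{i,2},\dots,y_{i,R}$. These are internal randomness and are never output.

Toss independent coins $B_{i,a}\in\{0,1\}$ with means $p(1-u_t(y_{i,a}))$. Provisionally keep $x_i$ if $B_{i,1}=1$.

**Decomposing the noise.** Let $\omega_{i,a}=p^{-1}B_{i,a}\delta_{y_{i,a}}$. Let $\nu_t$ be the empirical probability measure of all $Rm_t$ points $y_{i,a}$ of the batch. Put $\kappa_b=4\cdot2^{-b/2}$, and define the *sources*

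$$\zeta_{t,0}=\sum_{i}\sum_{a\le R}\frac{\omega_{i,a}+u_t(y_{i,a})\delta_{y_{i,a}}-\lambda}{4R},\qquad \zeta_{t,b}=\sum_i\sum_{a\le2^{b-1}}\frac{\omega_{i,a}-\omega_{i,a+2^{b-1}}}{4\cdot2^{b/2}}\quad(1\le b\le\rho).$$

Telescoping the averages $2^{-b}\sum_{a\le2^b}\omega_{i,a}$ gives

$$\sum_{i\in\text{batch }t}(\omega_{i,1}-\lambda)=\sum_{b=0}^\rho\kappa_b\zeta_{t,b}-m_tu_t\nu_t. \tag{5}$$

Given the earlier batches, each source is a sum of independent mean-zero signed measures $\eta_i$ with the following properties.

- **(S1)** If $b\ge1$, each $\eta_i$ has a symmetric law, $\|\eta_i\|_{\rm TV}\le1$, and $\mathbb E\eta_i(g)^2\le\gamma^2\|g\|^2$. Here $\gamma^2=2^{-b-1}$, so $\sum_i\gamma^2\le n_t$.
- **(S0)** If $b=0$, then $\|\eta_i\|_{\rm TV}\le1/R$ and $\sum_i\mathbb E\eta_i(g)^2\le n_t\|g\|^2/R$.

**Cancelling a source.** Fix $\zeta=\zeta_{t,b}$ and write $m=n_t$. With $\theta=\varepsilon/100$ and $c=10^{-6}$, put

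$$\tau_k=\theta m4^{-k},\qquad J_k=c\,\theta^2m\,64^{-k}\qquad(k\ge1).$$

Let $V_k$ be the largest $H_\ell$ of dimension at most $J_k$, or $\{0\}$ if $J_k<1$. Let $Q_k$ be the corresponding projection $P_\ell$, or $0$. If $V_k\ne\{0\}$, then batch $t+k$ exists and

$$J_k\le c\,m_{t+k},\qquad mJ_k=c\,4^{-k}\tau_k^2,\qquad \sqrt{J_1J_k}\le c\,2^{-k}\tau_k. \tag{6}$$

Let $\phi_k$ be the odd function with $\phi_k'(x)=\min(1,(2-|x|/\tau_k)_+)$. It is the identity on $[-\tau_k,\tau_k]$, it satisfies $|\phi_k|\le\frac32\tau_k$, and its derivative is $\tau_k^{-1}$-Lipschitz. The *cascade* of $\zeta$ is

$$e_0=\zeta,\qquad D_k=Q_ke_{k-1},\qquad e_k=D_k\lambda-\phi_k(D_k)\,\nu_{t+k},$$

with $e_k=0$ once $V_k=\{0\}$.

This source contributes $\kappa_b\phi_k(D_k)/m_{t+k}$ to $u_{t+k}$. Each $u_{t'}$ is the sum of the contributions it receives, so it depends only on earlier batches. Since $\sum_b\kappa_b<14$ and $\tau_k\le3\theta2^{-k}m_{t+k}$, we have $|u_{t'}|\le63\theta\le\varepsilon$.

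**Exactly $n$ points.** Once $n$ points have been kept, discard the rest. Once $N-n$ have been discarded, keep the rest. The internal computation ignores these overrides. If $A'$ is the provisional set, the output $A$ differs from it in exactly $\big||A'|-n\big|$ points.

**Running time.** Store each $D_k$ in the Haar basis. Evaluating it at a point, or projecting one atom, costs $O_d(\log^dN)$ operations. Batch $t$ has $Rm_t$ points and at most $(t+1)(\rho+1)$ cascades. The total is $O_d(NR\rho\log^dN)=O_d(n\log^{d+2}n)$. Only the first $\log_2N$ digits of each coordinate are used, so the scrambling bits can be generated on demand within this bound.

### 3.2 The cascade contracts

**Lemma 7.** For every source, every $k\ge0$ and every bounded $g$,

$$\mathbb E\,e_k(g)^2\le m\,64^{-2k}\|g\|^2 .$$

*Proof.* Let $v_k$ be the supremum of $\mathbb Ee_k(g)^2$ over bounded $g$ with $\|g\|\le1$. By (S0) and (S1), $v_0\le m$. We show that whenever $V_k\ne\{0\}$,

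$$v_k\le65c\,v_{k-1}+\frac1{2N}. \tag{7}$$

For such $k$ we have $64^k\le m$, and hence $m64^{-2k}\ge1/N$. Since $65c\le\frac1264^{-2}$, the lemma follows from (7) by induction.

Fix $g$ with $\|g\|\le1$. By (1),

$$\mathbb ED_k(y)^2\le J_kv_{k-1}\quad\text{for every }y. \tag{8}$$

Put $\psi_k(x)=x-\phi_k(x)$. Then $e_k(g)=F+G$, where

$$F=\lambda\big(\psi_k(D_k)g\big),\qquad G=(\lambda-\nu_{t+k})\big(\phi_k(D_k)g\big).$$

The measures $\nu_{t+1},\nu_{t+2},\dots$ do not involve the coins. They are therefore independent of one another and of batches $0,\dots,t$. In particular, $\nu_{t+k}$ is independent of $D_k$. Thus $\mathbb EFG=0$, and by (6) and (8),

$$\mathbb EG^2\le\frac{J_kv_{k-1}}{Rm_{t+k}}\le c\,v_{k-1}.$$

It remains to prove that $\mathbb EF^2\le64c\,v_{k-1}+1/(2N)$.

**Exceptional events.** Each Walsh coefficient of $D_k$ has absolute value at most $\|\zeta\|_{\rm TV}+\frac32\sum_l\tau_l\le2m\sqrt R$. Hence $F^2\le\|D_k\|^2\le4RN^3$ always. By the choice of $R$, events of total probability at most $4N^{d+1}e^{-R/8}$ contribute at most $1/(2N)$ to $\mathbb EF^2$.

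Let $\mathcal G$ be the event that $\nu_{t+l}(h^2)\le2\|h\|^2$ for all $1\le l<k$ and $h\in V_l$. By (2), it fails with probability at most $2Ne^{-R/8}$. Condition on the batches before $t$ and on measures $\nu_{t+1},\dots,\nu_{t+k-1}$ satisfying $\mathcal G$.

For a function $\beta$ with values in $[0,1]$, define

$$T_{l,\beta}:V_l\to V_{l+1},\qquad T_{l,\beta}h=Q_{l+1}(h\lambda-\beta h\,\nu_{t+l}).$$

This is an $L^2$ contraction, because $h\mapsto Q_l(\beta h\nu_{t+l})$ is self-adjoint on $V_l$ with spectrum in $[0,2]$.

**Case $b=0$.** Consider the unclipped cascade $\widetilde D_l=T_{l-1,1}\cdots T_{1,1}Q_1\zeta$. For each $y$ we have $\widetilde D_l(y)=\zeta(h)$ for a fixed $h\in V_1$ with $\|h\|\le\sqrt{J_l}$ and $\|h\|_\infty\le\sqrt{J_1J_l}$.

By (S0) and (6), this sum has variance at most $\tau_l^2/R$ and summands bounded by $\tau_l/R$. Bernstein's inequality gives $\Pr(|\widetilde D_l(y)|>\tau_l)\le2e^{-3R/8}$.

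All these functions are constant on the cells of a grid with at most $N^d$ cells. So, except with probability $2N^{d+1}e^{-3R/8}$, we have $\|\widetilde D_l\|_\infty\le\tau_l$ for all $l\le k$. Then $D_l=\widetilde D_l$ for all $l\le k$, and $F=0$.

**Case $b\ge1$.** Here $\zeta$ has a symmetric law and $F$ is an odd function of $\zeta$. So $F$ has conditional mean zero, and we can use Efron–Stein.

Fix a summand $\eta_i$. Let $D'_l$ and $F'$ be computed from $\zeta-\eta_i$ in place of $\zeta$, with the same measures $\nu_{t+l}$. Put $U_l=D_l-D'_l$. Then $U_1=Q_1\eta_i$ and $U_{l+1}=T_{l,\beta}U_l$, where $\beta$ is a difference quotient of $\phi_l$. Therefore

$$\|U_l\|\le\sqrt{J_1},\qquad\|U_l\|_\infty\le\sqrt{J_1J_l}\le\tau_l/4. \tag{9}$$

Let $\mathbb E_i$ average over $\eta_i$ alone, and put $s_l^2=\sup_{\|h\|\le1}\mathbb E_i\langle U_l,h\rangle^2$. Then $s_1\le\gamma$, and $\mathbb E_iU_l(y)^2\le J_ls_l^2$ for every $y$. Taylor's formula gives

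$$\phi_l(D_l)-\phi_l(D_l')=\phi_l'(D'_l)U_l+\mathcal R_l,\qquad|\mathcal R_l|\le U_l^2/(2\tau_l).$$

Let $\mu=\lambda$, or $\mu=\nu_{t+l}$ with $l<k$. In both cases $\mu(U_l^2)\le2J_1$. For any $h$ not depending on $\eta_i$, Cauchy–Schwarz and (6) yield

$$\mathbb E_i\,\mu(\mathcal R_lh)^2\le\frac{\mathbb E_i[\mu(U_l^2)\,\mu(U_l^2h^2)]}{4\tau_l^2}\le\tfrac12c^24^{-l}s_l^2\,\mu(h^2). \tag{10}$$

Now

$$U_{l+1}=T_{l,\phi_l'(D'_l)}U_l-Q_{l+1}(\mathcal R_l\nu_{t+l}),$$

and this contraction does not depend on $\eta_i$. Testing against unit vectors of $V_{l+1}$ and using (10) gives $s_{l+1}\le(1+c2^{-l})s_l$. Hence $s_k\le2\gamma$.

Let $g'=g\,1\{|D'_k|>\tau_k/2\}$, which does not depend on $\eta_i$. Since $\psi_k$ vanishes on $[-\tau_k,\tau_k]$, (9) lets us replace $g$ by $g'$ in $F-F'$. Thus

$$F-F'=\langle U_k,\psi_k'(D'_k)g'\rangle-\lambda(\mathcal R_kg').$$

By (10), $\mathbb E_i(F-F')^2\le4s_k^2\|g'\|^2\le16\gamma^2\|g'\|^2$. By (9), $|D_k|>\tau_k/4$ wherever $g'\ne0$, so $\|g'\|^2\le16\tau_k^{-2}\lambda(g^2D_k^2)$.

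Sum over $i$, remove the conditioning, and apply (8) and (6):

$$\mathbb E[F^21_{\mathcal G}]\le256\,m\,\tau_k^{-2}J_kv_{k-1}\le64c\,v_{k-1}.$$

This proves (7). ∎

### 3.3 Proof of (4)

Summing (5) over the batches and grouping the terms by source gives

$$\frac1p\Big(\sum_{x\in A'}\delta_x-n\lambda\Big)=\sum_{t,b}\kappa_bE_{t,b},$$

where

$$E_{t,b}=\zeta_{t,b}-\sum_{k\ge1}\phi_k(D_k)\nu_{t+k}=\sum_{k\ge0}\big(e_k-(Q_{k+1}e_k)\lambda\big).$$

Let $w\in W_j$ be a Walsh function and put $M=M_{|j|}$. The $k$th term vanishes on $w$ if $J_{k+1}\ge M$, and equals $e_k(w)$ otherwise. By Lemma 7,

$$\big(\mathbb E\,E_{t,b}(w)^2\big)^{1/2}\le\sqrt{n_t}\sum_{k\ge0:\,J_{k+1}<M}64^{-k}\le C\sqrt{n_t}\,\min\Big(1,\frac M{\varepsilon^2n_t}\Big).$$

These bounds decay geometrically on both sides of $n_t=M/\varepsilon^2$. The triangle inequality therefore gives

$$\mathbb E\Big(\sum_{x\in A'}w(x)-n\lambda(w)\Big)^2\le C\min(n,M/\varepsilon^2).$$

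Taking $w=1$ shows that $\mathbb E(|A'|-n)^2\le C\min(n,\varepsilon^{-2})$. Since $|w|=1$, the displayed bound also holds for $A$, with a larger $C$. Averaging over the Walsh basis of $W_j$ proves (4), and with it Theorem 1. ∎

## 4. Proof of Theorem 2

We use a decoupling argument of the kind used for cut norms of random submatrices [RV].

Let $\Lambda=\{k\ne0:r(k)\le\rho\}$ and $M=|\Lambda|$. The standard count $M\ge c_d\rho(\log\rho)^{d-1}$ lets us choose

$$\rho\le C_{d,K}\,n/(\log n)^{d-1}\quad\text{with}\quad M\ge6400K^3n .$$

The real symmetric kernel $\Phi(x,y)=\sum_{k\in\Lambda}e^{2\pi ik\cdot(x-y)}$ has mean zero in each variable. It satisfies $\Phi(x,x)=M$ and $\langle\Phi(\cdot,x),\Phi(\cdot,y)\rangle=\Phi(x,y)$. Put

$$Z=\max_{B\subseteq[N]}\Big|\sum_{i,j\in B,\ i\ne j}\Phi(x_i,x_j)\Big|,\qquad G_B=\sum_{j\in B}\Phi(\cdot,x_j).$$

Then $\|G_B\|^2\le NM+Z$ for every $B$.

For a uniformly random $I\subseteq[N]$, the sum inside $Z$ equals $4\,\mathbb E_I\sum_{i\in B\cap I}G_{B\setminus I}(x_i)$. The points indexed by $I$ are independent of the others. So, with fresh uniform points $y_1,\dots,y_N$,

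$$\mathbb EZ\le4\,\mathbb E\max_B\sum_{i\le N}|G_B(y_i)|.$$

Let $\xi_i$ be independent random signs. Symmetrization and contraction give

$$\mathbb E_y\max_B\sum_i|G_B(y_i)|\le N\max_B\|G_B\|+2\,\mathbb E_{y,\xi}\max_B\sum_i\xi_iG_B(y_i).$$

The last expectation is at most $\sum_j\mathbb E|\sum_i\xi_i\Phi(y_i,x_j)|\le N\sqrt{NM}$. Hence

$$\mathbb EZ\le12N\sqrt{NM}+4N\sqrt{\mathbb EZ}\le12N\sqrt{NM}+8N^2+\tfrac12\mathbb EZ .$$

Since $M\ge N$, this gives $\mathbb EZ\le40N\sqrt{NM}\le nM/2$.

Every $n$-subset $A$ of the sample satisfies $\sum_{k\in\Lambda}|\sum_{x\in A}e^{2\pi ik\cdot x}|^2\ge nM-Z$. So for any rule, some $k\in\Lambda$ has

$$\mathbb E\Big|\sum_{x\in A}e^{2\pi ik\cdot x}\Big|^2\ge n/2 .$$

One of $f=\cos(2\pi k\cdot x)$ and $f=\sin(2\pi k\cdot x)$ then has $\mathbb E\operatorname{err}(A,f)^2\ge1/(4n)$, while $\sigma_s(f)^2\le\rho^{2s}$. ∎

## 5. Proof of Theorem 3

We write the net condition as a subset-sum equation in an integer lattice. We solve it fractionally and round by a walk that preserves discrete Gaussians, in the spirit of [LSS, AA]. An entropy argument shows that $o(n)$ reserved samples can remove the rounding error exactly.

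Let $n$ be large, and put

$$L=\log n,\qquad S=\lceil4^d(1+\log_2n)^d\rceil,\qquad q=S^2L^2,\qquad M=M_\ell\le n/L^3 .$$

A quantity is *negligible* if it is $n^{-\omega(1)}$, uniformly for fixed $d$ and $\varepsilon$.

### 5.1 Lattice coordinates

In one dimension define

$$b_*=1,\quad\mu_*=\delta_0,\qquad b_I=1_{I^+},\quad\mu_I=\delta_{\text{midpoint of }I}-\delta_{\text{left end of }I}.$$

The symbol $*$ has level $0$, and a dyadic interval of length $2^{1-j}$ has level $j$. Checking the nested and disjoint cases gives $\mu_I(b_J)=1\{I=J\}$, also when $I$ or $J$ is $*$.

Let $\mathcal I$ be the set of tuples $R=(I_1,\dots,I_d)$ whose levels sum to at most $\ell$. The $M$ functions $b_R=\bigotimes_ab_{I_a}$ are linearly independent, and they are indicators of dyadic boxes of volume at least $2^{-\ell}$. So they form a basis of $H_\ell$. Put

$$v(x)=(b_R(x))_{R\in\mathcal I}\in\{0,1\}^{\mathcal I},\qquad y^*=n\int v\,d\lambda\in\mathbb Z^{\mathcal I}.$$

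Each $v(x)$ has between $1$ and $S$ ones. It suffices to find a subset $A$ of the sample with $\sum_{x\in A}v(x)=y^*$. The constant coordinate then forces $|A|=n$.

The next lemma is a form of local decodability, as in [KLP], and its proof uses Smolyak's sparse-grid formula. Write $\mathbf e_R$ for the unit vectors of $\mathbb Z^{\mathcal I}$.

**Lemma 8.** There are random representations $\mathbf e_R=\sum_{i=1}^{S_R}\pm v(y_{R,i})$, with deterministic lengths $S_R\le S$, such that the laws of all the $y_{R,i}$ sum to at most $2^\ell S^2\lambda$.

*Proof.* Draw a uniform point $\omega\in[0,1)^d$. In coordinate $a$, let $\mu_I^j$ be the image of $\mu_I$ under the map that keeps the first $j$ digits and replaces the others by those of $\omega_a$. Set $\mu_I^{-1}=0$.

Then $\mu_I^j=0$ if $j$ is below the level of $I$. Also, $\mu_I^j(b_J)=\mu_I(b_J)$ if $j$ is at least the level of $J$. By telescoping in each coordinate,

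$$\widetilde\mu_R=\sum_{|j|\le\ell}\ \bigotimes_{a=1}^d\big(\mu_{I_a}^{j_a}-\mu_{I_a}^{j_a-1}\big)$$

satisfies $\widetilde\mu_R(b_{R'})=1\{R=R'\}$ for all $R'\in\mathcal I$.

Expand the products, and drop the terms in which some superscript is below the level of its $I_a$. At most $4^d(\ell+1)^d\le S$ signed unit atoms remain. Each is uniform on a box of volume at least $2^{-\ell}$ inside $\prod_aI_a$, where $*$ is read as $[0,1)$. A given point lies in $\prod_aI_a$ for at most $S$ tuples $R$, which gives the density bound. ∎

### 5.2 Rounding that preserves Gaussians

For $c\in\mathbb R^{\mathcal I}$, let $\pi_c$ be the law on $\mathbb Z^{\mathcal I}$ proportional to $\exp(-|z-c|^2/2q^2)$. Expanding the square shows that

$$\pi_c(z')\ge\tfrac12\pi_c(z)\qquad\text{if }\|z-c\|_\infty\le2qL\text{ and }\|z'-z\|_1\le S^2. \tag{11}$$

Poisson summation gives, uniformly in $a\in\mathbb R$ and $\sigma\ge1$,

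$$\sum_{k\in\mathbb Z}e^{-(k-a)^2/2\sigma^2}=\sqrt{2\pi}\,\sigma\,\big(1+O(e^{-\sigma^2})\big). \tag{12}$$

**Lemma 9.** For every $c$, every $v=v(x)$ and every $s\in[0,1]$, there is a Markov kernel $\mathsf K$ that moves each $z$ to $z$ or $z+v$ and has the following properties.

1. $\pi_c\mathsf K=(1\pm\eta)\pi_{c+sv}$ pointwise, with $\eta$ negligible.
2. If $s=\frac12$ and $\|z-c\|_\infty\le2qL$, both moves from $z$ have probability at least $1/(8q^2)$.

*Proof.* Work on one line $\{z_0+kv:k\in\mathbb Z\}$. The conditional law of $k$ under $\pi_{c+sv}$ is

$$p_s(k)\propto e^{-(k-a-s)^2/2\sigma^2},\qquad a=\frac{\langle c-z_0,v\rangle}{|v|^2},\qquad\sigma=\frac q{|v|}\in[q/\sqrt S,\,q].$$

By (12), the mass of the line is independent of $s$ up to a factor $1\pm\eta$.

Let $X_s\sim p_s$ have distribution function $F_s$. Then

$$-\partial_sF_s(k)=\sigma^{-2}\operatorname{Cov}(X_s,1\{X_s>k\})\ge\sigma^{-2}F_s(k)(1-F_s(k)). \tag{13}$$

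In particular, $F_0(k-1)=F_1(k)\le F_s(k)\le F_0(k)$. Move from $k$ to $k+1$ with probability $(F_0(k)-F_s(k))/p_0(k)$, and stay with probability $(F_s(k)-F_1(k))/p_0(k)$. This maps $p_0$ to $p_s$, which proves part 1.

In part 2, $|k-a|\le2qL=o(\sigma^2)$. So for all $s\in[0,1]$, both $p_s(k)$ and $p_s(k+1)$ are at least $p_0(k)/2$. Hence $F_s(k)(1-F_s(k))\ge p_0(k)/4$. Now integrate (13) over $[0,\frac12]$ and over $[\frac12,1]$. ∎

### 5.3 Few samples reach most of a Gaussian

For a list $X$ of points, let $\Sigma(X)$ be the set of subset sums of the vectors $v(x)$, $x\in X$. Put $a(X)=\frac12\sum_{x\in X}v(x)$.

**Lemma 10.** There is $T=o(n)$ with the following property. Let $X$ consist of $T$ independent uniform points, and let $Z\sim\pi_0$ be independent of $X$. Then, except with negligible probability,

$$\pi_{a(X)}\big(Z+\Sigma(X)\big)\ge0.9 .$$

*Proof.* **Step 1: a log-Sobolev inequality.** Fix $c$ and write $\pi=\pi_c$. Let $B$ and $B'$ be the sets of lattice points within $\ell_\infty$-distance $qL$ and $\frac32qL$ of $c$. For $g\ge0$ put

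$$\mathcal E_x(g)=\sum_{z\in B'}\pi(z)\big(g(z+v(x))-g(z)\big)^2 .$$

We claim that

$$\pi(B)\operatorname{Ent}_{\pi(\cdot|B)}(g^2)\le C\,2^\ell q^2S^3L^4\int\mathcal E_x(g)\,dx. \tag{14}$$

The law $\pi(\cdot|B)$ is a product of unimodal laws $p$. Each is supported on at most $3qL$ consecutive integers and has $\min p\ge e^{-L^2}$. By unimodality, $\sum_{i\le k<i'}p(i)p(i')\le3qL\,p(k)$. Applying Cauchy–Schwarz to $\operatorname{Var}_pg=\sum_{i<i'}p(i)p(i')(g(i')-g(i))^2$ therefore gives

$$\operatorname{Var}_pg\le9q^2L^2\sum_kp(k)\big(g(k+1)-g(k)\big)^2 .$$

By (3) and tensorization, the left side of (14) is at most

$$Cq^2L^4\sum_R\sum_{z\in B}\pi(z)\big(g(z+\mathbf e_R)-g(z)\big)^2 .$$

Join $z$ to $z+\mathbf e_R$ by the path of at most $S$ steps given by Lemma 8. The path stays in $B'$, and by (11) each of its vertices has mass at least $\pi(z)/2$. For a fixed representation, each vertex of the path is a fixed translate of $z$. By Cauchy–Schwarz, the double sum is thus at most $2S\sum_{R,i}\mathcal E_{y_{R,i}}(g)$. Taking expectations and using Lemma 8 proves (14).

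**Step 2: the entropy lost in one move.** Let $\mu$ be a finitely supported law, and put $f=\mu/\pi$. Let $\mathsf K$ be the kernel of Lemma 9 for $v=v(x)$ and $s=\frac12$. The chain rule for relative entropy gives

$$\mathrm{KL}(\mu\|\pi)-\mathrm{KL}(\mu\mathsf K\|\pi\mathsf K)=\sum_{z'}(\pi\mathsf K)(z')\operatorname{Ent}_{z'}(f).$$

Here $\operatorname{Ent}_{z'}$ is taken under the conditional law of the starting point, drawn from $\pi$, given that the move ends at $z'$.

Take $z'=z+v$ with $z\in B'$. Its two possible starting points have joint masses $\alpha=\pi(z)\mathsf K(z,z')$ and $\beta=\pi(z')\mathsf K(z',z')$. By Lemma 9 and (11), both are at least $\pi(z)/(16q^2)$. By (3), the term for $z'$ is at least

$$\frac{\alpha\beta}{\alpha+\beta}\big(\sqrt{f(z')}-\sqrt{f(z)}\big)^2 .$$

The total loss is therefore at least $\mathcal E_x(\sqrt f)/(32q^2)$. Averaging over $x$, and using (14) and part 1 of Lemma 9, we get

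$$\mathbb E_x\,\mathrm{KL}(\mu\mathsf K\|\pi_{c+v(x)/2})\le\mathrm{KL}(\mu\|\pi)-\gamma\,\pi(B)\operatorname{Ent}_{\pi(\cdot|B)}(f)+\eta, \tag{15}$$

where $\gamma^{-1}=C2^\ell q^4S^3L^4=O_d(2^\ell L^{11d+12})$.

Splitting the sum that defines $\mathrm{KL}$ into $B$ and its complement also gives

$$\mathrm{KL}(\mu\|\pi)\le\pi(B)\operatorname{Ent}_{\pi(\cdot|B)}(f)+\log\frac1{\pi(B)}+\sum_{z\notin B}\mu(z)\log\frac1{\pi(z)}. \tag{16}$$

**Step 3: iteration.** Put $T=\lceil L^2/\gamma\rceil$. The hypothesis on $\ell$ gives $T=O_d(n/L)$. Start from $c_0=0$ and $\mu_0=\delta_Z$, and set

$$c_i=c_{i-1}+v(x_i)/2,\qquad\mu_i=\mu_{i-1}\mathsf K_i,$$

where $\mathsf K_i$ is the kernel for $(c_{i-1},v(x_i),\frac12)$. Let $h_i=\mathbb E\,\mathrm{KL}(\mu_i\|\pi_{c_i})$. Then $h_0\le n^{O(1)}$.

For fixed $X$, Lemma 9 gives $\mathbb E_Z\mu_i\le(1+\eta)^i\pi_{c_i}\le2\pi_{c_i}$. Gaussian tails give $\pi(B^c)\le CMe^{-L^2/3}$, and $\mathbb E_\pi\log^2(1/\pi)\le n^{O(1)}$. By Cauchy–Schwarz, the last two terms of (16), for $\mu=\mu_i$ and $\pi=\pi_{c_i}$, have negligible expectation.

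Since $x_{i+1}$ is independent of $(\mu_i,c_i)$, inequalities (15) and (16) yield

$$h_{i+1}\le(1-\gamma)h_i+\text{negligible}.$$

So $h_T$ is negligible. The law $\mu_T$ is supported on $Z+\Sigma(X)$, and hence

$$\mathrm{KL}(\mu_T\|\pi_{a(X)})\ge-\log\pi_{a(X)}(Z+\Sigma(X)).$$

Markov's inequality finishes the proof. ∎

### 5.4 Completing the proof

Split the sample by index into four parts: $X_1,X_2$ of size $T$ each, and $Y_1,Y_2$ of size at least $n/3$ each.

**A fractional solution.** Let $p=(n-T)/(N-2T)=1/(1+\varepsilon)+o(1)$. Assign weights $s^0_x=\frac12$ on $X_1\cup X_2$ and $s_x^0=p$ on $Y_1\cup Y_2$. They sum to $n$. For $i=1,2$ define

$$\xi_i=\sum_{x\in X_i\cup Y_i}s_x^0(\delta_x-\lambda),\qquad G_ih=P_\ell\sum_{x\in Y_i}h(x)\delta_x\quad(h\in H_\ell).$$

By (2), except with negligible probability, the self-adjoint operator $G_i$ has all eigenvalues at least $n/6$. Put $u_i=G_i^{-1}P_\ell\xi_{3-i}$, and set $s_x=p-u_i(x)$ for $x\in Y_i$. These corrections cancel $P_\ell(\xi_1+\xi_2)$ exactly. Therefore

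$$a(X_1)+a(X_2)+\sum_{x\in Y_1\cup Y_2}s_xv(x)=y^*. \tag{17}$$

Condition on $Y_i$, which is independent of $\xi_{3-i}$. For $x\in Y_i$ we have $u_i(x)=\xi_{3-i}(h)$ with $h=G_i^{-1}K_x$. By (1), $\|h\|\le6\sqrt M/n$ and $\|h\|_\infty\le6M/n$. Bernstein's inequality gives

$$\Pr(|u_i(x)|>\varepsilon/4)\le2e^{-\Omega(\varepsilon^2n/M)}.$$

So all $s_x$ lie in $[0,1]$, except with negligible probability.

**An exact solution.** Draw $Z\sim\pi_0$, and apply Lemma 10 to $(X_1,Z)$ and to $(X_2,-Z)$. Because $y^*$ is integral, the map $z\mapsto y^*-z$ carries $\pi_c$ to $\pi_{y^*-c}$. Hence, except with negligible probability,

$$\pi_{a(X_1)}\big(Z+\Sigma(X_1)\big)\ge0.9,\qquad\pi_{y^*-a(X_2)}\big(y^*+Z-\Sigma(X_2)\big)\ge0.9 .$$

Fix a sample and a $Z$ for which these inequalities hold and the fractional solution exists.

Draw $z_1\sim\pi_{a(X_1)}$. Apply the kernels of Lemma 9 with parameters $(v(x),s_x)$ for $x\in Y_1\cup Y_2$ in turn, updating the centre each time. The endpoint $z_2$ satisfies $z_2-z_1\in\Sigma(Y_1\cup Y_2)$. By (17), its law is $(1\pm o(1))\pi_{y^*-a(X_2)}$.

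With probability at least $0.8-o(1)$ we therefore have both

$$z_1=Z+w_1\qquad\text{and}\qquad z_2=y^*+Z-w_2$$

for some $w_1\in\Sigma(X_1)$ and $w_2\in\Sigma(X_2)$. Then $y^*=w_1+(z_2-z_1)+w_2$ is a subset sum of the whole sample. ∎

## 6. Proof of Theorem 4

We use Dick's digit interlacing [D]. Put $D=\alpha d$. Define $\iota:[0,1)^D\to[0,1)^d$ by letting digit $\alpha(i-1)+e$ of coordinate $a$ be digit $i$ of coordinate $(a,e)$, for $1\le e\le\alpha$. Up to null sets, $\iota$ is a measure-preserving bijection.

Write $|f|_\alpha=\max\|\partial^\beta f\|$, where the maximum is over nonzero $\beta\in\{0,\dots,\alpha\}^d$.

**Lemma 11.** If $f$ is smooth and $j\in\mathbb N_0^D\setminus\{0\}$, then $\|\Delta_j(f\circ\iota)\|\le2^{\alpha D}2^{-\alpha|j|}|f|_\alpha$.

*Proof.* Let $J=\{b:j_b\ge1\}$. For $b\in J$, let $\tau_b$ flip digit $j_b$ of coordinate $b$. Every function in $W_j$ is odd under each $\tau_b$. Hence $\Delta_j(f\circ\iota)=\Delta_jG$, where

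$$G=\prod_{b\in J}\tfrac12(\mathrm{Id}-\tau_b)\,(f\circ\iota).$$

Let $E$ be the set on which all these digits vanish. Since $|G|$ is invariant under the flips, $\|G\|=2^{|J|/2}\|G1_E\|$.

On $E$, the flip $\tau_b$ increases one coordinate $a(b)$ of $\iota(y)$ by a fixed amount $\delta_b\le2^{\alpha-\alpha j_b}$. So for $y\in E$,

$$G(y)=\pm2^{-|J|}\int_{\prod_b[0,\delta_b]}\partial^\beta f\Big(\iota(y)+\sum_bt_b\mathbf e_{a(b)}\Big)\,dt,$$

where $\beta_a=\#\{b\in J:a(b)=a\}\le\alpha$. Minkowski's inequality gives $\|G\|\le\|\partial^\beta f\|\prod_b\delta_b$. ∎

**The rule.** Let $\ell$ be maximal with $2^\ell\le n/(\log n)^{11D+15}$, and let $\Pi$ be a scrambling of $[0,1)^D$. Search the points $\Pi^{-1}\iota^{-1}(x_i)$ for a subset as in Theorem 3. If there is none, take the first $n$ points. Keep the corresponding $x_i$. By Lemma 6, this rule is unbiased.

**The error.** Suppose the search succeeds. Then $\Gamma_j=0$ for $0<|j|\le\ell$. For $|j|>\ell$, the supports of the Haar functions in $W_j$ partition the cube, and each contains at most $n2^{D-\ell}$ selected points. In the Haar basis, $\Gamma_j$ is at most the sum of the squares of these counts. So $\Gamma_j\le n^22^{D-\ell}$.

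If the search fails, we still have $\Gamma_j\le n^2$. Lemma 6 and Theorem 3 give

$$\mathbb E\operatorname{err}(A,f)^2\le2^{D-\ell}\sum_{|j|>\ell}\|\Delta_j(f\circ\iota)\|^2+n^{-\omega(1)}\sigma(f)^2 .$$

For every $f\in L^2$, the right side is at most $(\log n)^{C}\sigma(f)^2/n$, with $C=C_{d,\alpha}$. For a trigonometric polynomial we have $|f|_\alpha\le(2\pi)^D\sigma_\alpha(f)$. By Lemma 11, the right side is then also at most $(\log n)^C\sigma_\alpha(f)^2/n^{2\alpha+1}$.

Finally, split $f$ into its frequencies with $r(k)>n$ and those with $r(k)\le n$. Apply the first bound to the first part and the second bound to the second part. ∎

## References

- [AA] I. Aden-Ali, *Optimal online discrepancy minimization in linear time*, arXiv:2607.04388.
- [BJ] N. Bansal, H. Jiang, *Quasi-Monte Carlo beyond Hardy–Krause*, arXiv:2408.06475.
- [BLM] S. Boucheron, G. Lugosi, P. Massart, *Concentration Inequalities*, Oxford University Press, 2013.
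- [CJJ] J. Chen, A. V. Jha, H. Jiang, *A simpler analysis of the Bansal–Jiang quasi-Monte Carlo algorithm via Haar wavelets*, arXiv:2608.27986.
- [D] J. Dick, *Higher order scrambled digital nets achieve the optimal rate of the root mean square error for smooth integrands*, Ann. Statist. 39 (2011).
- [DFGR] R. Dwivedi, O. Feldheim, O. Gurel-Gurevich, A. Ramdas, *The power of online thinning in reducing discrepancy*, Probab. Theory Related Fields 174 (2019).
- [DS] P. Diaconis, L. Saloff-Coste, *Logarithmic Sobolev inequalities for finite Markov chains*, Ann. Appl. Probab. 6 (1996).
- [EJJ] E. Ezeunala, A. V. Jha, H. Jiang, *Quasi-Monte Carlo beyond Hardy–Krause II: (1+ε)n samples suffice*, arXiv:2609.10921.
- [K] D. Krieg, *Optimal Monte Carlo methods for L²-approximation*, Constr. Approx. 49 (2019).
- [KLP] G. Kuperberg, S. Lovett, R. Peled, *Probabilistic existence of regular combinatorial structures*, Geom. Funct. Anal. 27 (2017).
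- [KNS] D. Krieg, E. Novak, M. Sonnleitner, *Recovery of Sobolev functions restricted to iid sampling*, arXiv:2108.02055.
- [LSS] Y. P. Liu, A. Sah, M. Sawhney, *A Gaussian fixed point random walk*, ITCS 2022.
- [O] A. B. Owen, *Monte Carlo variance of scrambled net quadrature*, SIAM J. Numer. Anal. 34 (1997).
- [RV] M. Rudelson, R. Vershynin, *Sampling from large matrices: an approach through geometric functional analysis*, J. ACM 54 (2007).
- [SG] K. Suzuki, T. Goda, *Hidden low-discrepancy structures in random point sets*, arXiv:2512.15007.
- [T] J. A. Tropp, *User-friendly tail bounds for sums of random matrices*, Found. Comput. Math. 12 (2012).
- [U] M. Ullrich, *A Monte Carlo method for integration of multivariate smooth functions*, SIAM J. Numer. Anal. 55 (2017).
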